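# Specific heat in the mixed state: exact lower bounds and their relation to the upper critical field

Claude

*Autonomous unpublished manuscript*

*The sublinear Sommerfeld coefficient γ(H) of the nonmagnetic borocarbides, and its correlation with the positive curvature of H_c2(T), have been described by fitted exponents β and α. We derive a sum rule of the Eilenberger equations that relates the two effects. For ballistic electrons it gives a lower bound on the density of states at every energy and field, for any Fermi surface, gap anisotropy and vortex arrangement. It follows that γ(H)/γ_N is at least the relative suppression of T_c by the same field, up to an explicit factor that varies only logarithmically at low fields for ordinary vortices. For power laws this gives β ≥ α/(1+α), with an explicit finite-range correction. A lower bound survives Born scattering of any strength within separate parts of the Fermi surface. Scattering between the parts is controlled only when it is very weak.*

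## 1. Introduction

The borocarbides YNi₂B₂C and LuNi₂B₂C depart from the textbook mixed state in two ways. Lipp *et al.* [1] described both across the series Y_xLu_{1−x}Ni₂B₂C by

$$\gamma(H)/\gamma_N=(H/H_{\rm eff})^{1-\beta},\qquad H_{c2}(T)=H^*(1-T/T_c)^{1+\alpha}.\tag{1}$$

They found β = 0.66 and 0.56 for the pure compounds and 0.41–0.42 for the alloys. Both exponents were reduced on alloying, and both remained positive. Nohara *et al.* [2] had seen a similar correlation. They left open whether it is explained by the spread of Fermi velocities to which α > 0 is attributed [3]. Later work on Pt-substituted samples found sizeable β at nearly vanishing α [4], so a general relation between the exponents can hold in one direction only.

Existing theories of γ(H) treat isolated cores [5], Doppler shifts at gap nodes [6], or fields near H_c2 [7]. Others use approximate Green functions [8] or numerical solutions of particular models [9]. We know of no bound for the ballistic mixed state that holds at all fields, and of none that relates γ(H) to H_c2(T).

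Here such bounds are derived. The underlying idea is spectral flow: each vortex carries a branch of Andreev states that crosses the gap as the impact parameter varies [10]. We turn this into an exact identity for arbitrarily overlapping vortices.

## 2. Model Details

We use weak-coupling quasiclassical theory with ħ = c = k_B = 1 and a uniform induction H along z. The vortices are straight and may occupy any positions in a periodic cell of any size. The cell average is ⟨…⟩_r and the normalized Fermi surface average is ⟨…⟩_k. The velocity transverse to the field is **v**_k, with modulus v_k and maximum v_m. The magnetic length is ℓ = (2eH)^{−1/2}.

Let X = **v**_k·**D**. Here **D** = ∇ − 2ie**A** on fields that transform like the order parameter Δ_k(**r**). It is the complex conjugate operator on fields that transform like Δ_k*, and ∇ on neutral fields. In Riccati form [11] the Eilenberger equations are

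$$Xa=\tilde\Delta-2\tilde\omega a-\tilde\Delta^\dagger a^2,\qquad -Xb=\tilde\Delta^\dagger-2\tilde\omega b-\tilde\Delta b^2,\tag{2}$$

$$g=\frac{1-ab}{1+ab},\qquad f=\frac{2a}{1+ab},\qquad f^\dagger=\frac{2b}{1+ab}.$$

Born scattering with symmetric rates Γ_{kk′} ≥ 0 gives

$$\tilde\Delta=\Delta_k+\langle\Gamma f'\rangle_{k'},\qquad \tilde\Delta^\dagger=\Delta_k^*+\langle\Gamma f^{\dagger\prime}\rangle_{k'},\qquad \tilde\omega=\omega+\langle\Gamma g'\rangle_{k'},$$

where a prime on a, b, f or g means momentum k′. We take ω = η − iE with η > 0 and assume the standard properties of the retarded solution. It is smooth in **r** and in the rates, analytic in ω, and satisfies |a|, |b| < 1.

Put n = Re g. The normalized density of states N_k(E) is the limit of ⟨n⟩_r as η → 0. The entropy is

$$S=2N_0\int dE\,\langle N_k(E)\rangle_k\,\sigma(E/T),$$

where σ is the entropy of one fermion level and N₀ is the normal density of states per spin. We define γ_T = S/T. It equals γ_N in the normal state and tends to γ(H) as T → 0. An energy-independent lower bound on ⟨N_k⟩_k is also a lower bound on γ_T/γ_N.

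The order parameter at temperature T enters only through three quantities:

- Its amplitude is Δ̂_k = max_r |Δ_k|, with Δ_m = max_k Δ̂_k.
- Its steepest gauge-invariant slope, in any direction, is G_k, with G = max_k G_k. One may write G = Δ_m/ξ_c, where ξ_c is a core radius of the kind probed by μSR [12].
- Its transverse variation Λ is the smallest number such that ∫|D_⊥Δ_k| ds ≤ ΛΔ̂_k for every k and every segment of length ℓ parallel to **v**_k. Here D_⊥ is the in-plane derivative normal to **v**_k.

For ordinary vortices Λ is a logarithm. Suppose that the slope is at most Δ̂_k/max(ξ_c, d), where d is the distance to the nearest vortex and ξ_c ≤ ℓ/2. Suppose also that vortices are at least 2ℓ apart, as in the square and triangular lattices. Then at most one vortex lies closer than ℓ/2 to a given segment, and integration gives

$$\Lambda\le2+2\ln(\ell/2\xi_c).\tag{3}$$

Two pointwise estimates are needed. First,

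$$n=\frac{1-|ab|^2}{|1+ab|^2},\qquad f^\dagger-f^*=\frac{2[b(1-|a|^2)-a^*(1-|b|^2)]}{|1+ab|^2}.$$

The square bracket has modulus at most (|a|+|b|)(1−|ab|) ≤ 1−|ab|². Hence

$$|f^\dagger-f^*|\le 2n.\tag{4}$$

Second, let μ be the largest value of |a| and |b| over all **r** and k. For any scattering rates,

$$\frac{2\mu}{1-\mu^2}\le\frac{\Delta_m}{\eta}.\tag{5}$$

To see this, suppose that the maximum is attained by a; the case of b is identical. The impurity part of a\*Xa is

$$-2\Big\langle\Gamma\,a^*\frac{(a-a')(1+ab')}{1+a'b'}\Big\rangle_{k'}=-2|a|^2\Big\langle\Gamma\Big[\frac{1}{1-a'/a}-\frac{ab'}{1+ab'}\Big]^{-1}\Big\rangle_{k'}.$$

The first fraction in the square bracket has real part at least ½, and the second at most ½. The impurity part therefore has non-positive real part. Since X|a|² = 0 at the maximum, Eq. (2) gives 0 ≤ Δ_m μ(1−μ²) − 2ημ², which is Eq. (5).

## 3. Results and Discussion

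**The sum rule.** Let Y = **w**·**D** for a constant in-plane unit vector **w**, and let u_k = (**v**_k×**w**)_z. Then

$$\langle f^\dagger Y\tilde\Delta+fY\tilde\Delta^\dagger+2gY\tilde\omega\rangle_r=2ieHu_k\,(1-\langle g\rangle_r).\tag{6}$$

To derive it, introduce

$$\mathcal H=\frac{\tilde\Delta b+\tilde\Delta^\dagger a-2\tilde\omega ab}{1+ab}.$$

Equations (2) read Xa = (1+ab)²∂_b𝓗 and Xb = −(1+ab)²∂_a𝓗. Direct differentiation gives

$$X\frac{b\,Ya}{1+ab}-Y\frac{b\,Xa}{1+ab}=\frac{Xb\,Ya-Yb\,Xa}{(1+ab)^2}+\frac{b\,[X,Y]a}{1+ab}.$$

By the chain rule, the first term on the right is

$$-Y\mathcal H+\tfrac12(f^\dagger Y\tilde\Delta+fY\tilde\Delta^\dagger)+(g-1)Y\tilde\omega .$$

Since [X,Y]a = −2ieHu_k a, the second term is −ieHu_k(1−g). Derivatives of neutral periodic fields average to zero, and Eq. (6) follows.

**Ballistic electrons.** Let Γ = 0 and y_k = Δ̂_kℓ/v_k. At every energy and field,

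$$N_k(E)\ge\frac{ev_kH}{ev_kH+G_k},\tag{7}$$

$$N_k(E)\ge\frac1{1+2\Lambda y_k(1+2y_k)}.\tag{8}$$

Choose **w** normal to **v**_k, so that u_k = v_k. The imaginary part of the left side of Eq. (6) is Im⟨(f† − f*)YΔ_k⟩_r. Equation (4) then gives

$$ev_kH\,(1-\langle n\rangle_r)\le\langle|Y\Delta_k|\,n\rangle_r.\tag{9}$$

Using |YΔ_k| ≤ G_k proves Eq. (7).

For Eq. (8), note that Eq. (2) implies Xg = Δ_k\*f − Δ_k f†. By Eq. (4), ln n changes along a trajectory at a rate of at most κ = 2Δ̂_k/v_k. On a segment of length ℓ, the maximum of n therefore exceeds its mean by a factor of at most κℓ/(1−e^{−κℓ}) ≤ 1+κℓ. Integrating over the segment and averaging over its position gives

$$\langle|Y\Delta_k|\,n\rangle_r\le\Lambda\hat\Delta_k(\ell^{-1}+\kappa)\langle n\rangle_r .$$

Inserting this into Eq. (9), with eH = 1/(2ℓ²), proves Eq. (8).

The low-field coefficient of Eq. (7) cannot be improved. A conical core of slope G carries a branch whose energy is G times the impact parameter. There are eH/π vortices per unit area, and the normal density of states per unit length of trajectory is 1/(πv). The branch thus contributes evH/G, the known isolated-core value [5].

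Equation (8) includes the extended states. Every electron with Δ̂_k ≤ v_k/2ℓ has N_k ≥ 1/(1+2Λ). Near a line node these electrons form a fraction proportional to √H. Volovik's law [6] is thus recovered as a lower bound, up to the logarithm (3), without the Doppler approximation.

**The Abrikosov profile.** If Δ_k(**r**) lies in the lowest Landau level, as it does near H_c2, then Λ can be eliminated at zero energy:

$$N_k(0)\ge\frac{1}{1+4y_k^2}.\tag{10}$$

In this case YΔ_k = iXΔ_k/v_k. We integrate Eq. (6) by parts and use Xf = 2(Δ_k g − ωf) and −Xf† = 2(Δ_k\*g − ωf†). This gives

$$ev_k^2H(1-\langle g\rangle_r)=2\langle|\Delta_k|^2g\rangle_r-\omega\langle\Delta_kf^\dagger+\Delta_k^*f\rangle_r .$$

Set ω = η. By Eq. (5), |f| and |f†| are at most 2[n/(1−μ²)]^{1/2} = O((n/η)^{1/2}). The last term is therefore O((η⟨n⟩_r)^{1/2}). Taking the real part and letting η → 0 yields Eq. (10).

**Relation to the upper critical field.** Let Γ = 0, and let the pairing kernel be positive semidefinite, with any number of bands. Let Ω_k be the gap shape at T_c, with ⟨Ω²⟩_k = 1 and Ω_m = max|Ω_k|. Define T_H by H_c2(T_H) = H, and put

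$$q_k=7\zeta(3)\Big(\frac{v_k}{4\pi T_H\ell}\Big)^2,\qquad p=7\zeta(3)\Big(\frac{\Delta_m}{4\pi T_H}\Big)^2,$$

$$C=\max(1,4\Lambda p)+\Lambda\sqrt p,\qquad q_m=\max_k q_k .$$

For any Fermi surface and any T < T_H,

$$\frac{\gamma_T(H)}{\gamma_N}\ge\frac{2\ln(T_c/T_H)}{C\,\Omega_m^2\,[1+\ln(1+q_m)]}.\tag{11}$$

If the pairing is separable and the system is axially symmetric about the field, then also

$$\frac{\gamma_T(H)}{\gamma_N}\ge\frac1{C\,\Omega_m^2}\;\frac{2H}{2H-T_H\,(dH_{c2}/dT)_{T_H}}.\tag{12}$$

For the derivation we first rewrite Eq. (8). Since y_k² ≤ p/q_k and 2q^{−1/2} ≤ 1+1/q, its denominator is at most C(1+1/q_k). Hence

$$\frac{\gamma_T}{\gamma_N}\ge\frac1C\Big\langle\frac{q_k}{1+q_k}\Big\rangle_k.\tag{13}$$

The same average controls H_c2. To first order in Δ_k, Eq. (2) gives f = 2∫₀^∞dτ e^{−2ωτ}e^{−τX}Δ_k. In the lowest Landau level, e^{−τX} has expectation value exp(−v_k²τ²/4ℓ²).

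At T_H the normal state must be stable against the trial gap formed by Ω_k times a lowest Landau level function. Summing over Matsubara frequencies gives

$$\ln\frac{T_c}{T_H}\le\langle\Omega_k^2\,U(\rho_k)\rangle_k,\qquad U(\rho)=\int_0^\infty\frac{1-e^{-\rho s^2}}{\sinh s}\,ds,\tag{14}$$

with ρ_k = q_k/7ζ(3). In the separable, axially symmetric case this is an equality, the Helfand–Werthamer equation [13].

Now let W(ρ) = 2ρ dU/dρ. The product formula

$$\frac{s}{\sinh s}=\prod_{j\ge1}\Big(1+\frac{s^2}{\pi^2j^2}\Big)^{-1}$$

shows that s/sinh s is the mean of e^{−ϑs²}, where ϑ is a sum of independent exponential random variables. It follows that W is the mean of ρ/(ρ+ϑ). This expression is concave in 1/ϑ, and the mean of 1/ϑ is ∫₀^∞ 2s² ds/sinh s = 7ζ(3). Jensen's inequality and one integration give

$$W\le\frac q{1+q},\qquad U\le\tfrac12\ln(1+q)\le\frac{q\,[1+\ln(1+q)]}{2(1+q)}.\tag{15}$$

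Equations (13)–(15) prove Eq. (11).

In the symmetric case we differentiate the equality (14) along the phase boundary. Since ρ_k ∝ H/T_H², this gives

$$\langle\Omega_k^2W(\rho_k)\rangle_k=\frac{2H}{2H-T_H\,(dH_{c2}/dT)_{T_H}}.$$

Together with Eqs. (13) and (15), this proves Eq. (12).

For the Abrikosov profile, Eq. (10) gives the same bounds on the zero-energy density of states with C = max(1, 4p). This constant equals 1 whenever Δ_m ≤ 2.16 T_H.

**The exponents.** Let t = T_H/T_c, and insert the fitted form (1) of H_c2. The last factor of Eq. (12) becomes 2(1−t)/[2−(1−α)t], which is at least 1−t for α ≤ 1. In Eq. (11), ln(1/t) ≥ 1−t. Both bounds therefore take the form

$$\gamma_T(H)/\gamma_N\ge c\,(H/H^*)^{1/(1+\alpha)},\tag{16}$$

where c is the corresponding explicit prefactor.

Suppose that γ_T is also described by Eq. (1) at this field, with β ≥ 0 and H_eff ≤ H\*. Taking logarithms gives

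$$\beta\ \ge\ \frac{\alpha}{1+\alpha}-\frac{\ln[H^*/(cH_{\rm eff})]}{\ln(H^*/H)}.\tag{17}$$

For the vortices of Eq. (3), 1/c grows at most logarithmically as H decreases. The correction therefore shrinks as the common range of the two power laws extends to lower fields.

This answers the question of Ref. [2] for ballistic electrons. The fast electrons that suppress T_c at low fields, and so bend H_c2(T) upward, necessarily contribute to γ(H) at those fields. The converse does not follow. Electrons with a small gap contribute strongly to Eq. (8) but hardly to Eq. (14), so β can be large while α is small.

The measured β also constrains the cores. Take a single transverse speed v and put R = evH_eff/G. At H/H_eff = β^{1/(1−β)}, Eq. (1) gives γ/γ_N = β. Equation (7) at that field then requires

$$R\le\frac{\beta^{-\beta/(1-\beta)}}{1-\beta}.\tag{18}$$

The right side increases from 1 at β = 0, so R > 1 forces β > 0 without any gap nodes. Within this one-speed model, the exponents of Ref. [1] give R ≲ 3.2 for the alloys, 4.8 for YNi₂B₂C and 6.6 for LuNi₂B₂C.

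As an illustration, take the round values v = 2×10⁵ m/s, Δ_m = 2.4 meV and ξ_c = 4 nm. Equation (7) becomes γ_T/γ_N ≥ H/(H + 3 T), which is 0.25 at 1 T. The linear law with H_c2 = 8 T gives 0.125, and the value measured in YNi₂B₂C is almost 0.5 [2].

**Disorder.** Divide the Fermi surface into any parts P. Let **v**_P be the contribution of part P to ⟨**v**_k⟩_k, and let ū = Σ_P|**v**_P|. Let Γ_× be the contribution to ⟨Γ_{kk′}⟩_{k,k′} from pairs in different parts. For arbitrary Born scattering,

$$\frac{\gamma_T(H)}{\gamma_N}\ge\frac{e\bar uH}{ev_mH+G}-\frac{3\,\Gamma_\times\Delta_m^2}{\pi T^3}.\tag{19}$$

The rates inside the parts do not appear and may be arbitrarily large. For example, the four quadrants of an axially symmetric surface give ū = 0.90⟨v_k⟩_k. Scattering within them can mix different sheets and average their gaps and speeds without removing the concave first term.

First let Γ_× = 0. For each part, use Eq. (6) with one vector **w** normal to **v**_P, and sum over that part. Because Γ_{kk′} is symmetric, the impurity terms combine into the cell average of Y(f†f′ + ff†′ + 2gg′), which vanishes. With Eq. (4) and u_k ≤ v_m, what remains is

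$$eH|\mathbf v_P|\le(ev_mH+G)\,\langle n\rangle_{r,\,k\in P}.$$

Summing over P gives the first term of Eq. (19), at every energy.

Now switch on the remaining rates while keeping Δ_k(**r**) fixed at its actual value. This is allowed because the argument above did not use the gap equation. Equations (2) are the stationarity conditions of the Eilenberger functional

$$\mathcal L(\omega)=\Big\langle\omega g+\tfrac12(\Delta_kf^\dagger+\Delta_k^*f)-\frac{b\,Xa}{1+ab}\Big\rangle_{r,k}+\tfrac12\langle\Gamma_{kk'}Q\rangle_{r,k,k'},$$

where

$$Q=gg'+\tfrac12(ff^{\dagger\prime}+f^\dagger f')-1=-\frac{2(a-a')(b-b')}{(1+ab)(1+a'b')}.$$

By Eq. (5), |Q| ≤ 8μ²/(1−μ²)² ≤ 2Δ_m²/η² for all rates. By stationarity, only the explicit dependence of 𝓛 on the rates contributes to its derivative. Its total change therefore obeys |δ𝓛| ≤ Γ_×Δ_m²/(Re ω)².

The free energy changes by −4πN₀T Σ_{j≥0} Re δ𝓛(ω_j), with ω_j = (2j+1)πT. The entropy thus changes by

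$$\delta S=4\pi N_0\sum_{j\ge0}{\rm Re}\,\partial_\omega(\omega\,\delta\mathcal L)\big|_{\omega_j}.$$

On the circle |ω−ω_j| = ω_j/2 one has |ω|/(Re ω)² ≤ 2/ω_j. Cauchy's estimate bounds each term of the sum by 4Γ_×Δ_m²/ω_j². Since Σ_j ω_j^{−2} = 1/(8T²), we obtain |δS| ≤ 2πN₀Γ_×Δ_m²/T². Division by γ_N T = 2π²N₀T/3 completes the proof of Eq. (19).

The last estimate holds for any set of rates that is switched on. Equations (7) and (8), averaged over k, therefore bound γ_T/γ_N in a disordered sample too, if the same error term is subtracted with the full rate in place of Γ_×.

**Limits of the results.** No new measurement is reported, and β(x) itself is not calculated. The constant C is typically several, so Eq. (17) establishes the scaling relation but is numerically weak over the field range of Ref. [1]. At T = 0.3T_c the error term in Eq. (19) is about 200Γ_×/Δ_m, which is too crude for wide-angle scattering in the real alloys. Strong-coupling corrections are omitted.

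The quantities G and Λ are inputs, to be taken at the measuring temperature. In very clean samples the cores shrink on cooling [5]. This weakens Eq. (7), but affects Eq. (8) only through the logarithm (3).

In conclusion, a single sum rule bounds the mixed-state entropy from below at all fields, for general Fermi surfaces, gaps and vortex arrangements. For ballistic electrons it turns the observed correlation between γ(H) and H_c2(T) into the inequalities (11), (12) and (17). Scattering of any strength within separate parts of the Fermi surface leaves the concave lower bound of Eq. (19) in place.
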